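\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\,{\mathsf E}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent\emph{#1}. }
{\hfill$\blacksquare$\par\bigskip}

\title{Eigenvalue curves of asymmetric tridiagonal random matrices:
a short proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goldsheid and Khoruzhenko showed that the eigenvalues of large ergodic
Hatano--Nelson matrices accumulate on the real axis and on a level
curve of the Lyapunov exponent, and they found the limiting
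distribution. We give a short elementary proof under the original
assumptions. The main step is a finite-$n$ formula which gives, with an
error less than one, the number of eigenvalues to the left of a
vertical line. It covers real and non-real eigenvalues at once and
replaces the potential theory of the original proof. It also supplies a
term which is missing from the published formula in certain exceptional
cases.
\end{abstract}

\section{Introduction}
\label{sec1}

Take real numbers $\xi_k$, $\eta_k$, $q_k$ and, for $n\ge 3$, form the
tridiagonal matrix with periodic boundary conditions
\begin{equation}\label{J}
J_n=\begin{pmatrix}
q_1 & -e^{\eta_1} & & -e^{\xi_0}\\
-e^{\xi_1} & \ddots & \ddots & \\
 & \ddots & \ddots & -e^{\eta_{n-1}}\\
-e^{\eta_n} & & -e^{\xi_{n-1}} & q_n
\end{pmatrix}.
\end{equation}
Hatano and Nelson \cite{HN} found numerically that, for random entries,
the non-real eigenvalues of such matrices line up along curves.
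Descriptions of the curves appeared in \cite{BZ,BSB,GK98}. Goldsheid
and Khoruzhenko \cite{GK00} gave the proofs for stationary ergodic
entries and obtained the limiting eigenvalue distribution, which has a
real and a complex component.

The proof in \cite{GK00} has two parts. To locate the eigenvalues, it
diagonalizes the transfer matrices by a fixed point argument, compares
their norms with their spectral radii, and applies Hartogs' lemma on
subharmonic functions. To find the distribution, it follows Widom's
approach to Toeplitz matrices \cite{W}. This requires a lower bound on
a perturbation determinant, uniform integrability of the potentials of
the eigenvalue distributions, and the distributional Laplacian of the
limiting potential.

The closest work to ours is the later paper \cite{GK03} of the same
authors. For constant $\xi_k=-\eta_k$ it gives much simpler proofs of
the results on \emph{non-real} eigenvalues, and shows that these are
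regularly spaced. We take three ideas from it: to write the eigenvalue
equation in terms of a polynomial with real zeros, to pass to the limit
in the level curves of this polynomial, and to read the density on the
curves from its argument. Equations of this type are also studied in
\cite{FZ,SW}. For bounded independent $q_k$, the real eigenvalues are
described in detail in \cite{GS} by means of products of random
matrices. Strictly ergodic $q_k$ are considered in \cite{WWYZ}, where
the limiting distribution is quoted from \cite{GK00,GK03}.

Here we prove both theorems of \cite{GK00}, with random off-diagonal
entries and with the real component included. The new step is Lemma
\ref{count}. Instead of following the argument of the polynomial along
the curves, we follow it along a vertical line, as in the classical
Routh--Hurwitz problem \cite[Ch.~XV]{Ga}. The resulting count does not
depend on whether the eigenvalues are real, or multiple, or close to a
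point where a curve meets the real axis. Consequently none of these
cases needs its own analysis, and the whole limiting distribution
follows by bounded convergence. None of the steps of \cite{GK00} listed
above is needed. From the theory of random operators we use only the
two classical facts that enter the formulation of the results: the
existence of the integrated density of states and the Thouless formula.

Section \ref{sec2} contains the statements, and explains a correction
to the formula of \cite{GK00}. Sections \ref{sec3} and \ref{sec4}
contain the proofs of Theorems \ref{th1} and \ref{th2} respectively.
The two classical facts are stated, with proofs, in the Appendix.

\section{Main results and corollaries}
\label{sec2}

As in \cite{GK00}, we assume that
\begin{gather}
\{(\xi_k,\eta_k,q_k)\}_{k=0}^\infty \text{ is a stationary ergodic
sequence of random vectors in } \R^3; \label{ba1}\\
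\E\log(1+|q_0|),\quad \E|\xi_0|,\quad \E|\eta_0| \quad\text{are finite.}
\label{ba2}
\end{gather}
Put $c_k=e^{(\xi_k+\eta_k)/2}$. The symmetric reference problem and its
transfer matrices are
\[
H_n=\begin{pmatrix}
q_1 & -c_1 & & \\
-c_1 & \ddots & \ddots & \\
 & \ddots & \ddots & -c_{n-1}\\
 & & -c_{n-1} & q_n
\end{pmatrix},\qquad
A_k=\frac1{c_k}\begin{pmatrix} q_k-z & -c_{k-1}\\ c_k & 0\end{pmatrix}.
\]
Let $S_n(z)=A_n\cdots A_1$, let
$\bar\gamma(z)=\lim n^{-1}\E\log\|S_n(z)\|$ be the Lyapunov exponent,
and let $g=\frac12\E(\eta_0-\xi_0)$. The complex plane splits into
\[
{\cal L}=\{z:\bar\gamma(z)=|g|\},\quad
D_1=\{z:\bar\gamma(z)>|g|\},\quad
D_2=\{z:\bar\gamma(z)<|g|\}.
\]

\begin{Th}\label{th1}
Under (\ref{ba1})--(\ref{ba2}) the following holds with probability
one. If $K$ is a compact subset of (a) $D_1\setminus\R$ or (b) $D_2$,
then $K$ contains no eigenvalue of $J_n$ once $n$ is large enough.
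\end{Th}

Let $N$ be the integrated density of states, that is, the limiting
distribution function of the eigenvalues of $H_n$ (Theorem \ref{ids}).
Put
\[
\Phi(z)=\int\log|\lambda-z|\,dN(\lambda),\qquad
a=\max(\E\xi_0,\E\eta_0)=|g|+\E\log c_0 .
\]
The Thouless formula (Theorem \ref{thouless}) says that
\begin{equation}\label{T}
\bar\gamma(z)-|g|=\Phi(z)-a,\qquad z\in\C.
\end{equation}
We use it only to express ${\cal L}$, $D_1$ and $D_2$ through $\Phi$.
Finally, let
\begin{gather*}
\Sigma=\{\lambda\in\Supp dN:\ \Phi(\lambda+i0)>a\},\\
\rho(z)=\frac1{2\pi}\left|\int\frac{dN(\lambda)}{\lambda-z}\right|,
\qquad z\notin\R,
\end{gather*}
and write $dl$ for arc length.

\begin{Th}\label{th2}
Let $z_1,\dots,z_n$ be the eigenvalues of $J_n$, counted with
multiplicity. Under (\ref{ba1})--(\ref{ba2}), with probability one, for
all bounded continuous $f$ on $\C$,
\begin{equation}\label{ld}
\lim_{n\to\infty}\frac1n\sum_{j=1}^n f(z_j)
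=\int_\Sigma f\,dN+\int_{{\cal L}\setminus\R} f\rho\,dl
+\int_{{\cal L}\cap\R} f\,dN .
\end{equation}
\end{Th}

Theorem 2.2 of \cite{GK00} is (\ref{ld}) without the last term: the
second integral is written there over ${\cal L}$, with $\rho$ defined
only off the real axis. Taking $f=1$ shows exactly when that term may
be dropped.

\begin{Corol}\label{cor}
The two-term formula holds for all bounded continuous $f$ if and only
if ${\cal L}\cap\R$ has $dN$-measure zero. For a given reference
problem this is so for all but countably many $g$.
\end{Corol}

The second assertion holds because the sets ${\cal L}\cap\R$ are
disjoint for different values of $|g|$.

Exceptional values do occur. If $\xi_k=\eta_k=q_k=0$, then
${\cal L}=\Supp dN=[-2,2]$ and $\Sigma=\emptyset$, so the last term in
(\ref{ld}) carries all the mass. In this example one could save the
two-term formula by running twice along $[-2,2]$ with the boundary
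values of $\rho$. No such convention works in general. Let
$\xi_k=\eta_k=0$ and let $q_k$ be the Fibonacci potential. Then
$\bar\gamma$ vanishes precisely on the spectrum $\Supp dN$, which has
Lebesgue measure zero \cite{BIST,Su}. Thus $\Sigma$ is empty and
${\cal L}$ has zero length.

\section{Eigenvalue curves}
\label{sec3}

This section proves Theorem \ref{th1}. We adapt the level curve method
of \cite{GK03} to random off-diagonal entries, and regard the curves
together with the adjacent parts of the real axis as a single graph
over $\R$.

Let $\widetilde H_n$ be the Hermitian matrix obtained from $H_n$ by
placing $ib_n$ at position $(1,n)$ and $-ib_n$ at position $(n,1)$,
where $b_n=e^{(\xi_0+\eta_n)/2}$. Denote its eigenvalues by
$\lambda_1,\dots,\lambda_n$ and put
\[
Q_n(z)=\prod_{j=1}^n(\lambda_j-z),\qquad
t_n=e^{\xi_0+\dots+\xi_{n-1}}+e^{\eta_1+\dots+\eta_n}.
\]
The next identity is a form of the usual discriminant formula for
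periodic Jacobi matrices.

\begin{Lemma}\label{det}
$\det(J_n-z)=Q_n(z)-t_n$.
\end{Lemma}

\begin{pf}
Expand $\det(J_n-z)$ and $Q_n(z)=\det(\widetilde H_n-z)$ over
permutations. Only two kinds contribute: products of disjoint
transpositions of neighbours modulo $n$, and the two cyclic shifts.
Terms of the first kind involve only diagonal entries and products of
two symmetrically placed entries, and these are the same for both
matrices. The shifts contribute $-t_n$ for $J_n$, and
$(ib_n-ib_n)c_1\cdots c_{n-1}=0$ for $\widetilde H_n$.
\end{pf}

The finite-$n$ counterparts of $N$, $\Phi$ and $a$ are
\[
N_n(\lambda)=\frac1n\#\{j:\lambda_j<\lambda\},\quad
\Phi_n(z)=\frac1n\log|Q_n(z)|,\quad a_n=\frac1n\log t_n .
\]

\begin{Lemma}\label{conv}
With probability one, $a_n\to a$, $dN_n\to dN$ weakly, and
$\Phi_n\to\Phi$ locally uniformly in $\C\setminus\R$.
\end{Lemma}

\begin{pf}
The first assertion follows from the ergodic theorem. The second
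follows from Theorem \ref{ids}, since $\widetilde H_n-H_n$ has rank two
and so changes the number of eigenvalues below any point by at most
two.

For the third we compare with a diagonal matrix, as in \cite{GK05}. Let
$d_k=|q_k|+e^{\xi_{k-1}}+e^{\eta_k}$. Applying
$2e^{(\xi+\eta)/2}|uv|\le e^\eta|u|^2+e^\xi|v|^2$ to each pair of
neighbours in the quadratic form gives
$\pm\widetilde H_n\le\diag(d_1,\dots,d_n)$. By the minimax principle
and the ergodic theorem, almost surely for $R=1,2,\dots$,
\begin{equation}\label{tail}
\int_{|\lambda|>R}\log|\lambda|\,dN_n(\lambda)
\le\frac2n\sum_{k=1}^n{\bf 1}_{\{d_k>R\}}\log d_k
\ \longrightarrow\ 2\E\big[{\bf 1}_{\{d_1>R\}}\log d_1\big].
\end{equation}
By (\ref{ba2}) the last expression tends to zero as $R\to\infty$. Weak
convergence therefore extends to the test function $\log|\lambda-z|$,
and $\Phi_n(z)\to\Phi(z)$ for every $z\notin\R$. The convergence is
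locally uniform because $|\nabla\Phi_n(z)|\le1/|\im z|$.
\end{pf}

Fix a realization for which the conclusions of Lemma \ref{conv} hold.
The rest of the proof of both theorems is deterministic.

The function $\Phi(x+iy)$ is even in $y$. On $y\ge0$ it is strictly
increasing and continuous; at $y=0$, where the value $-\infty$ is
allowed, continuity follows by monotone convergence. Also
$\Phi(x+iy)\ge\log y$. All this is true of $\Phi_n$ as well. We may
thus define the heights
\begin{gather*}
h(x)=\min\{y\ge0:\ \Phi(x+iy)\ge a\},\\
h_n(x)=\min\{y\ge0:\ \Phi_n(x+iy)\ge a_n\}.
\end{gather*}
Then $0\le h\le e^a$, and $h(x)=0$ if and only if $\Phi(x)\ge a$. By
(\ref{T}), writing $z=x+iy$,
\begin{equation}\label{regions}
D_1\setminus\R=\{|y|>h(x)\},\quad D_2=\{|y|<h(x)\},\quad
{\cal L}\setminus\R=\{|y|=h(x)>0\}.
\end{equation}
By Lemma \ref{det}, each eigenvalue of $J_n$ satisfies
$\Phi_n(z_j)=a_n$, and hence
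\begin{equation}\label{graph}
|\im z_j|=h_n(\re z_j).
\end{equation}

\begin{Lemma}\label{height}
The function $h$ is continuous, and $h_n\to h$ locally uniformly on
$\R$.
\end{Lemma}

\begin{pf}
Let $x_n\to x$. If $y>h(x)$, then
$\Phi_n(x_n+iy)-a_n\to\Phi(x+iy)-a>0$, so $h_n(x_n)<y$ for large $n$.
If $0<y<h(x)$, the limit is negative, so $h_n(x_n)>y$ for large $n$.
Hence $h_n(x_n)\to h(x)$. The same argument with $\Phi$, $a$ in place
of $\Phi_n$, $a_n$ gives $h(x_n)\to h(x)$. Since the convergent
sequence $x_n$ was arbitrary, both assertions follow.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th1}]
In both cases, by (\ref{regions}), the continuous function $|y|-h(x)$
has no zero on $K$, so it is bounded away from zero there. By Lemma
\ref{height}, $|y|-h_n(x)$ has no zero on $K$ for large $n$. Now apply
(\ref{graph}).
\end{pf}

\section{Distribution of eigenvalues}
\label{sec4}

By (\ref{graph}), an eigenvalue is determined up to conjugation by its
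real part. It is therefore enough to count real parts. Let
$k_n(x)=\#\{j:\re z_j<x\}$.

For a distribution function $M$ and $y\ge0$ put
\begin{equation}\label{hat}
\widehat M(x,y)=\int_{-\infty}^{\infty}M(x+sy)\,\frac{ds}{\pi(1+s^2)}.
\end{equation}
In particular $\widehat M(x,0)=M(x)$. If $y>0$, or if $y=0$ and $dM$
has no atom at $x$, Fubini's theorem gives
\begin{equation}\label{angle}
\widehat M(x,y)=\frac1\pi\int\arg(\lambda-x+iy)\,dM(\lambda),
\qquad \arg\in[0,\pi].
\end{equation}
Define
\[
F_n(x)=\widehat N_n(x,h_n(x)),\qquad F(x)=\widehat N(x,h(x)).
\]

\begin{Lemma}\label{count}
If $x$ is different from all $\lambda_j$ and all $\re z_j$, then
\[
|k_n(x)-nF_n(x)|<1 .
\]
\end{Lemma}

\begin{pf}
Let $z=x+iy$ and let $y$ run from $0$ to $\infty$. We compute in two
ways the increment $\delta$ of the argument of
$Q_n(z)-t_n=\prod_j(z_j-z)$.

First, a real zero to the left of $x$ contributes $\pi/2$, and a
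conjugate pair of zeros to the left contributes $\pi$. Zeros to the
right contribute the same amounts with the opposite sign. Hence
\[
\delta=\pi\big(k_n(x)-n/2\big).
\]

Second, cut the path at $y=h_n(x)$ and write
\[
Q_n-t_n=\begin{cases}
-t_n\,(1-Q_n/t_n) & \text{on the lower part, where } |Q_n|\le t_n,\\
\phantom{-}Q_n\,(1-t_n/Q_n) & \text{on the upper part, where } |Q_n|\ge t_n.
\end{cases}
\]
(There is no lower part if $h_n(x)=0$.) Each bracket has the form $1-w$
with $|w|\le1$ and $w\ne1$, so it stays in the open right half-plane.
The first is real at $y=0$, and the second tends to $1$ as
$y\to\infty$. Thus each contributes less than $\pi/2$ in absolute value
to $\delta$. It remains to account for the factor $Q_n$ on the upper
part. By (\ref{angle}), a continuous branch of its argument is
$-\pi n\widehat N_n(x,y)$, which goes from $-\pi nF_n(x)$ to
$-\pi n/2$. Hence
\[
\big|\delta-\pi\big(nF_n(x)-n/2\big)\big|<\pi .
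\]
Comparing this with the first computation proves the lemma.
\end{pf}

\begin{Lemma}\label{limit}
$F$ is a continuous distribution function, and for every bounded
continuous $f$
\begin{equation}\label{param}
\lim_{n\to\infty}\frac1n\sum_{j=1}^nf(z_j)
=\int_\R\frac{f(x+ih(x))+f(x-ih(x))}2\,dF(x).
\end{equation}
\end{Lemma}

\begin{pf}
Fix $x$. For all but countably many $s$, the function $N$ is continuous
at $x+sh(x)$. This is clear if $h(x)>0$; if $h(x)=0$, then
$\Phi(x)\ge a>-\infty$, so $dN$ has no atom at $x$. By Lemmas
\ref{conv} and \ref{height} and bounded convergence in (\ref{hat}),
$F_n(x)\to F(x)$ and $F$ is continuous at $x$. Since $h$ is bounded,
$F(-\infty)=0$ and $F(+\infty)=1$.

By Lemma \ref{count}, $k_n(x)/n\to F(x)$ for all but countably many
$x$. So $F$ is non-decreasing, and the measures
$\mu_n=n^{-1}\sum_j\delta_{\re z_j}$ converge weakly to $dF$. By
(\ref{graph}) and the symmetry of the spectrum under conjugation,
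\[
\frac1n\sum_{j=1}^nf(z_j)
=\int_\R\frac{f(x+ih_n(x))+f(x-ih_n(x))}2\,d\mu_n(x).
\]
The integrands are uniformly bounded and, by Lemma \ref{height},
converge locally uniformly to the continuous integrand in
(\ref{param}). This gives (\ref{param}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{th2}]
We split the integral in (\ref{param}) between the open set
$U=\{h>0\}$ and the closed set $Z=\{h=0\}$.

Consider $U$ first. Since $\partial_y\Phi>0$ for $y>0$, the implicit
function theorem shows that $h$ is smooth on $U$. The function
$W(z)=\int\log(\lambda-z)\,dN(\lambda)$, with the principal branch of
the logarithm, is holomorphic in the upper half-plane, and
$|W'|=2\pi\rho$. By (\ref{angle}),
\[
W(x+ih(x))=a-i\pi F(x),\qquad x\in U.
\]
Differentiating and taking absolute values, we get
$\rho\,dl=\frac12dF$ on the upper arcs of ${\cal L}\setminus\R$. The
same holds on the lower arcs, since $\rho(\bar z)=\rho(z)$. So $U$
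contributes $\int_{{\cal L}\setminus\R}f\rho\,dl$.

At each point of $Z$ the functions $F$ and $N$ are continuous and
equal. Hence $dF$ and $dN$ give the same mass to every interval with
endpoints in $Z\cup\{\pm\infty\}$. A non-empty set of the form
$Z\cap(-\infty,x]$ is obtained from one such interval by removing at
most countably many disjoint others, namely components of $U$. So $dF$
and $dN$ agree on all these sets, and their restrictions to $Z$
coincide. Thus $Z$ contributes $\int_Zf\,dN$. Finally,
$Z=\{\lambda\in\R:\Phi(\lambda)\ge a\}$ and
$\Phi(\lambda+i0)=\Phi(\lambda)$. Up to a $dN$-null set, $Z$ is
therefore the disjoint union of $\Sigma$ and ${\cal L}\cap\R$, and
(\ref{ld}) follows.
\end{pf}

\appendix
\section{Appendix}

The two results below concern only the symmetric problem. They are
classical \cite{CL,PF}, and are used without proof in \cite{GK00}.
Since textbook versions often assume more than
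(\ref{ba1})--(\ref{ba2}), we include the standard arguments. Let $T$ be
the shift on the space of sequences. We use Kingman's theorem
\cite{K}: if $X_{m+n}\le X_m+X_n\circ T^m$ and $\E X_1^+<\infty$, then
$X_n/n\to\lim\E X_n/n$ almost surely.

\begin{Th}\label{ids}
Under (\ref{ba1})--(\ref{ba2}), the normalized eigenvalue counting
measures of $H_n$ almost surely converge weakly to a non-random
probability measure $dN$, and $\int\log(1+|\lambda|)\,dN(\lambda)<\infty$.
\end{Th}

\begin{pf}
Let $X_n$ be the number of eigenvalues of $H_n$ below $\lambda$.
Deleting the two entries $-c_m$ is a rank two perturbation which splits
$H_{m+n}$ into $H_m$ and $H_n\circ T^m$. So $X_n+2$ is subadditive, and
almost surely $X_n/n$ has a non-random limit for every rational
$\lambda$. The bound (\ref{tail}), whose proof does not use the present
theorem, applies equally to $H_n$. It gives tightness and the
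finiteness of the integral.
\end{pf}

\begin{Th}[Thouless formula]\label{thouless}
Under (\ref{ba1})--(\ref{ba2}), $\bar\gamma(z)=\Phi(z)-\E\log c_0$ for
every $z\in\C$.
\end{Th}

\begin{pf}
We follow Craig and Simon \cite{CS}. By induction, the four entries of
$S_n(z)$ are
\[
\frac{\det(H_k-z)}{c_1\cdots c_k}\quad\text{and}\quad
-\frac{c_0\det(H_{k-1}\circ T-z)}{c_1\cdots c_k},\qquad k=n-1,\,n .
\]
Let $z\notin\R$. As in Lemma \ref{conv},
$k^{-1}\log|\det(H_k-z)|\to\Phi(z)$ almost surely. Hence
$n^{-1}\log\|S_n(z)\|\to\Phi(z)-\E\log c_0$, and by Kingman's theorem
this limit equals $\bar\gamma(z)$. Now $\Phi$ is subharmonic in $\C$.
So is $\bar\gamma$, being the decreasing limit of the subharmonic
functions $2^{-k}\E\log\|S_{2^k}(z)\|$, taken with the operator norm.
Two subharmonic functions that agree almost everywhere agree
everywhere, which covers real $z$.
\end{pf}

\end{document}
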